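\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\e}{\mathrm e}
\newcommand{\fa}{\mathfrak a}
\newcommand{\bpi}{\boldsymbol\pi}
\newcommand{\Tu}{\mathcal T}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}
\title[Derivatives of the heat kernel]{Two-sided bounds and uniform asymptotics for heat kernel derivatives on Damek--Ricci and symmetric spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the exact order of magnitude, at all points and times, of every covariant derivative of the heat kernel on Damek--Ricci spaces and on symmetric spaces of noncompact type of arbitrary rank. This is a two-sided form of a conjecture of Anker and Ji. For time derivatives we prove bounds which capture the cancellation in the region where heat concentrates, and we show that they are optimal. In rank one, the $m$-th time derivative has exactly $m$ radial zeros and is comparable to the kernel times the polynomial in $r^2$ with these zeros. We also give asymptotics for the kernel and all its derivatives, uniformly up to the walls of the Weyl chamber.
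\end{abstract}
\maketitle

\section{Introduction}
This paper determines the size of the derivatives of the heat kernel $h_t$ on Damek--Ricci spaces and on symmetric spaces of noncompact type. The size of $h_t$ itself is known from \cite{DM,ADY,AJ,AO}, and estimates for its derivatives can be found in \cite{ADY,AJ,LS,FP}. The closest work is that of Bruno and Santagati \cite{BS}. On Damek--Ricci spaces they proved upper bounds for derivatives of every order, together with lower bounds and asymptotics in some regimes. They left open the conjecture of Anker and Ji in higher rank, and the asymptotics of the time derivatives when time is not fixed.

We settle both questions, and our results are sharper already on Damek--Ricci spaces. The bounds for space derivatives become two-sided everywhere, and those for time derivatives gain a power of $t$ in the region which carries the mass of $h_t$.

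\subsection{The spaces. Preliminaries}
Throughout, $X$ is a symmetric space $G/K$ of noncompact type or a Damek--Ricci space. It has dimension $n\ge2$ and origin $o$, and $r=d(o,x)$. We write $\Delta\le0$ for the Laplace--Beltrami operator, $h_t(x)$ for the kernel of $\e^{t\Delta}$ at $(o,x)$, and $\nabla^k$ for the $k$-th covariant derivative. Implicit constants depend only on $X$, on the orders of differentiation and on parameters that have been fixed.

If $X=G/K$, let $\fa$ be a Cartan subspace, identified with its dual, and let $\ell=\dim\fa$. We denote by $\Sigma^+$ the positive roots, by $\Sigma_0^+$ the indivisible ones and by $\alpha_1,\dots,\alpha_\ell$ the simple ones. The multiplicities are $m_\alpha$, the Weyl group is $W$, and $x^+\in\overline{\fa^+}$ is the radial component of $x$. If $X$ is a Damek--Ricci space with Lie algebra $\mathfrak v\oplus\mathfrak z\oplus\R$, normalized as in \cite{ADY,BS}, we set
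\[
\fa=\R,\quad \ell=1,\quad \Sigma^+=\{\tfrac12,1\},\quad m_{1/2}=\dim\mathfrak v,\quad m_1=\dim\mathfrak z,\quad W=\{\pm1\},\quad x^+=r.
\]
In both cases $\rho=\frac12\sum_{\Sigma^+}m_\alpha\alpha$. A function of $x^+$ is called \emph{radial}, and is identified with a $W$-invariant function on $\fa$. On such functions $\Delta$ acts as
\[
L=\Delta_\fa+\sum_{\alpha\in\Sigma^+}m_\alpha\coth\alpha(H)\,\partial_\alpha .
\]
Euclidean derivatives are denoted by $D$. We put $\nu=\ell+2|\Sigma_0^+|$ and
\begin{gather*}
\delta=\prod_{\Sigma^+}(2\sinh\alpha)^{m_\alpha},\quad J=\prod_{\Sigma^+}\Big(\frac{\sinh\alpha}{\alpha}\Big)^{m_\alpha},\quad \bpi=\prod_{\Sigma_0^+}\alpha,\quad \mu(H)=\min_{\Sigma^+}|\re\alpha(H)|,\\
\beta(\zeta)=\prod_{\Sigma_0^+}\beta_\alpha\Big(\frac{\alpha(\zeta)}{|\alpha|^2}\Big),\qquad
\beta_\alpha(z)=\frac{2^z\,\Gamma(\frac z2+\frac{m_\alpha}4+\frac12)\,\Gamma(\frac z2+\frac{m_\alpha}4+\frac{m_{2\alpha}}2)}{\Gamma(z+1)}.
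\end{gather*}

We need some facts from spherical analysis \cite{Hel,ADY}. The function $\mathbf c(\lambda)^{-1}$ is a constant multiple of $(\bpi\beta)(i\lambda)$, and
\begin{equation}\label{inv}
h_t=c\int_\fa \e^{-t(|\lambda|^2+|\rho|^2)}\varphi_\lambda\,|\mathbf c(\lambda)|^{-2}\,d\lambda .
\end{equation}
In both settings the spherical functions $\varphi_\lambda$ are Heckman--Opdam functions. By \cite[Theorem 3.15, Proposition 6.1]{Op}, for $\lambda\in\fa$ they extend holomorphically to a tube $|\im H|<\epsilon_0$, where $|\varphi_\lambda|\lesssim\e^{\epsilon_0|\lambda|}$. Hence $h_t(H)$ is holomorphic for $\re t>0$ and $H$ in this tube. On $\overline{\fa^+}$,
\begin{equation}\label{phi0}
\varphi_0\asymp\e^{-\rho}\prod_{\Sigma_0^+}(1+\alpha),\qquad r\,\partial_r\log\varphi_0(H)=-\rho(H)+O(1);
\end{equation}
see \cite{An,ABJ} and \cite[Theorems 3.1 and 3.3]{Sch}. Finally, $|\nabla^k\varphi_0|\lesssim\varphi_0$ by Harnack's inequality and interior elliptic estimates.

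\subsection{Earlier bounds. Main results}
Define
\[
\sigma=1+\frac1{\sqrt t}+\frac rt,\qquad
\Psi_k=\begin{cases}\sigma^k&\text{if $k$ is even,}\\ \min(\sigma^k,r\sigma^{k+1})&\text{if $k$ is odd.}\end{cases}
\]
On a Damek--Ricci space, the main bounds of \cite[Theorem 1.1]{BS} are equivalent to
\begin{equation}\label{BS}
|\partial_r^kh_t|\lesssim\Psi_kh_t,\qquad |\partial_t^m\mathbb D h_t|\lesssim\sigma^{2m}(\Psi_k+\sigma^{k-1})h_t,
\end{equation}
where $\mathbb D$ is a product of $k$ left-invariant vector fields. The exact weight for space derivatives turns out to be
\[
\Psi_k^*=\begin{cases}\Psi_k+\sigma^{k-3}&\text{if $X$ is not symmetric and $k\ge5$,}\\ \Psi_k&\text{otherwise.}\end{cases}
\]
For time derivatives we need
\[
\Omega_1=\Big|\frac{r^2}{4t^2}-|\rho|^2\Big|+\frac1t,\qquad \omega=\Omega_1+\frac r{t^{3/2}},\qquad
\Omega_m=\begin{cases}\omega^m&\text{if $m$ is even,}\\ \Omega_1\omega^{m-1}&\text{if $m$ is odd.}\end{cases}
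\]
Set also
\[
g_t=t^{-n/2}\e^{-|\rho|^2t-r^2/4t}\varphi_0,\qquad \mathcal E=(t+t^{-1}+r)^{-1/2}.
\]
Thus $\mathcal E\to0$ exactly when $(t,x)$ leaves every compact subset of $(0,\infty)\times X$.

\begin{theorem}\label{main}
Let $m,k\in\N=\{0,1,\dots\}$. The following holds uniformly for $t>0$ and $x\in X$.
\begin{itemize}
\item[(1)] $|\nabla^kh_t(x)|\asymp\Psi_k^*\,h_t(x)$.
\item[(2)] $|\partial_t^m\nabla^kh_t(x)|\lesssim\Omega_m\Psi_k^*\,h_t(x)$. Conversely, for some $C=C_{m,k}$,
\[
\sup\big\{|\partial_s^m\nabla^kh_s(x)|:\ s\ge t/2,\ |s-t|\le C/\omega\big\}\gtrsim\omega^m\Psi_k^*\,h_t(x),
\]
where $\omega$ and $\Psi_k^*$ are evaluated at $(t,x)$.
\item[(3)] One has
\begin{equation}\label{asder}
\frac{\partial_t^m\nabla^kh_t}{h_t}=\frac{\partial_t^m\nabla^kg_t}{g_t}+O(\mathcal E\,\omega^m\sigma^k).
\end{equation}
Moreover, there is a constant $c_X>0$ such that, with $H=x^+$,
\begin{align}
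h_t(x)&=(4\pi t)^{-\frac n2}J(H)^{-\frac12}\e^{-|\rho|^2t-\frac{r^2}{4t}}\Big[1+O\Big(\frac t{1+\mu(H)}\Big)\Big],&&t\le1,\label{assmall}\\
h_t(x)&=c_Xt^{-\frac\nu2}\beta\Big(\frac H{2t}\Big)\varphi_0(H)\e^{-|\rho|^2t-\frac{r^2}{4t}}\Big[1+O\Big(\frac1{t+\mu(H)}\Big)\Big],&&t\ge1.\label{aslarge}
\end{align}
\end{itemize}
\end{theorem}

Time derivatives change sign, which explains the supremum in (2). Once their zeros are taken into account, a pointwise two-sided estimate holds.

\begin{theorem}\label{zeros}
For every $m\ge1$ there is $T>1$ with the following property. Let $t>0$ be arbitrary if $\ell=1$, and let $t\notin[1/T,T]$ if $\ell\ge2$. Then on each geodesic ray from $o$ the function $\partial_t^mh_t$ has exactly $m$ zeros $0<r_1(t)<\dots<r_m(t)$, and
\[
\partial_t^mh_t=\theta\,h_t\prod_{j=1}^m\frac{r^2-r_j(t)^2}{4t^2},\qquad\text{where }\theta\asymp1\text{ and }\theta=1+O(\mathcal E).
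\]
If $\lambda_j$ and $\xi_j$ are the zeros of the Laguerre polynomial $L_m^{(n/2-1)}$ and of the Hermite polynomial $H_m$, in increasing order, then
\[
r_j(t)\sim2\sqrt{\lambda_jt}\quad(t\to0),\qquad r_j(t)=2|\rho|t+2\xi_j\sqrt t+O(1)\quad(t\to\infty).
\]
\end{theorem}

Let us compare these statements with the literature.
\begin{itemize}
\item[(i)] A left-invariant derivative $\mathbb Dh_t$ of order $k$, on $G$ or on a Damek--Ricci group, is a combination with constant coefficients of components of $\nabla^jh_t$, $j\le k$. So Theorem \ref{main}(1) gives, in every rank, the bound $|\mathbb Dh_t|\lesssim\sigma^kh_t$ of \cite[Conjecture 3.6]{AJ}. That upper bound alone could also be derived from \cite{AO} and interior parabolic estimates (compare the appendix of \cite{Ge}). The main content of (1) is the lower bound. On Damek--Ricci spaces, lower bounds were known for $k=1$ \cite{ADY}, and for $k\ge2$ in parts of the region where $(1+r)/t$ is large \cite[Proposition 2.4]{BS}. Note that $\nabla^5h_t(o)=0$ if and only if $X$ is symmetric.
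\item[(ii)] By (2), the factor $\sigma^{2m}$ in \eqref{BS} can be replaced by $\Omega_m\lesssim\sigma^{2m}$. For large $t$, the gain is $t^{-m/2}$ in the shell $r=2|\rho|t+O(\sqrt t)$, where $h_t$ concentrates. The case $m=1$, $k=0$, $\ell=1$ is in \cite{LS} and \cite[Proposition 6.2]{BS}.
\item[(iii)] If $\ell=1$, all the relative errors in (3) tend to $0$ as $\mathcal E\to0$. This includes the regime $(1+r)/t\to\infty$, left open in \cite{BS} for time derivatives. For example, $\partial_t^m\partial_r^kh_t\sim(-1)^k(r/2t)^{2m+k}h_t$ if $r/t\to\infty$ and $r^2/t\to\infty$. The second condition is needed even when $m=0$, since $\partial_r^2h_t(o)\ne0$.
\item[(iv)] The leading term in \eqref{aslarge} was found by Anker and Ji \cite[Theorem 5.1.1]{AJ}, under restrictions on the way $x$ moves as $t\to\infty$. Here $x$ is arbitrary. In higher rank, \eqref{assmall} and \eqref{aslarge} give no asymptotics when $t\asymp1$ and $x\to\infty$ near a wall; this case is treated in Remark \ref{walls}.
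\item[(v)] We do not know whether Theorem \ref{zeros} holds for $t\in[1/T,T]$ when $\ell\ge2$.
\end{itemize}

Section \ref{s2} contains two lemmas on radial functions. In Section \ref{s3} we prove \eqref{assmall} and \eqref{aslarge} in a form that can be differentiated. The proof of Theorem \ref{main} is completed in Section \ref{s4}, and Theorem \ref{zeros} is proved in Section \ref{s5}. Section \ref{s6} gives an application.

\section{Derivatives of radial functions}\label{s2}
A smooth $W$-invariant function on $\fa$ defines smooth radial functions on $X$ and on the Euclidean space $T_oX$ \cite{Da}. We need a uniform version of this fact.

\begin{lemma}\label{lift}
Let $f$ be smooth and $W$-invariant, and let $k\ge1$. Then, both on $X$ and on $T_oX$,
\[
|\nabla^kf(x)|\lesssim\max_{1\le j\le2k}\ \sup_{|H-x^+|\le1}|D^jf(H)|.
\]
In particular $|\nabla^kr^2|\lesssim1+r$.
\end{lemma}
\begin{proof}
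We may assume $f(x)=0$. Since $\partial_\alpha f$ vanishes on $\ker\alpha$, the quotient $\partial_\alpha f(H)/\alpha(H)$ is the average of $|\alpha|^{-2}\partial_\alpha^2f$ over the shortest segment from $H$ to $\ker\alpha$. Use this near $\ker\alpha$, and the boundedness of the derivatives of $\coth\alpha$ elsewhere. It follows that $\|Lf\|_{C^j(B)}\lesssim\|f\|_{C^{j+2}(B')}$ for concentric balls $B\Subset B'$ in $\fa$ of fixed radii, uniformly in the centre. By interior elliptic estimates and homogeneity,
\[
|\nabla^kf(x)|\lesssim\sum_{j=0}^k\sup_{B(x,1/2)}|\Delta^jf|.
\]
The lemma follows, as $x\mapsto x^+$ is $1$-Lipschitz. On $T_oX$, replace $\coth\alpha$ by $1/\alpha$.
\end{proof}

In the presence of curvature, high derivatives control low ones pointwise.

\begin{lemma}\label{ricci}
Let $f$ be smooth and radial on $X$, with $f(-H)=f(H)$.
\begin{itemize}
\item[i)] $|\nabla f|\lesssim|\nabla^kf|$ at every point, for all $k\ge1$.
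\item[ii)] If $k$ is odd, and either $k\le3$ or $X$ is symmetric, then $\nabla^kf(o)=0$.
\item[iii)] If $X$ is not symmetric, then $|\nabla^5f(o)|\asymp|\Delta f(o)|$.
\end{itemize}
\end{lemma}
\begin{proof}
i) The Ricci tensor of $X$ is parallel and invertible (Damek--Ricci spaces are Einstein). By Bochner's identity $\mathrm{Ric}(\nabla f)=\operatorname{tr}\nabla^2(\nabla f)-\nabla\Delta f$, the gradient is the image of $\nabla^3f$ under a parallel bundle map. Differentiating, we get $|\nabla^kf|\lesssim|\nabla^{k+2}f|$ for $k\ge1$. It remains to treat $k=2$, and by continuity we may assume $x^+\in\fa^+$. If $X=G/K$, the numbers $\coth\alpha(x^+)\,\partial_\alpha f$ are eigenvalues of $\nabla^2f$, and the roots span $\fa$. On a Damek--Ricci space, $|\Delta f-\partial_r^2f|\ge2\rho|\partial_rf|$.

ii) If $X$ is symmetric, use the geodesic symmetry at $o$. In general $f$ is even along the geodesics through $o$, so the symmetrization of $\nabla^kf(o)$ vanishes for odd $k$. Hence $\nabla f(o)=0$. The Ricci identity
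\begin{equation}\label{ricid}
\nabla^3f(U,V,Z)-\nabla^3f(V,U,Z)=-\langle R(U,V)Z,\nabla f\rangle
\end{equation}
now shows that $\nabla^3f(o)$ is symmetric, hence zero.

iii) Write $f=f(o)+ar^2+br^4+O(r^6)$, where $2na=\Delta f(o)$. By ii) and Leibniz's rule, $\nabla^5r^4(o)=0$, so $\nabla^5f(o)=a\nabla^5r^2(o)$. Suppose that $\nabla^5r^2(o)=0$. Differentiating \eqref{ricid} twice for the function $r^2/2$, we find at $o$
\[
\langle(\nabla_AR)(U,V)Z,B\rangle+\langle(\nabla_BR)(U,V)Z,A\rangle=0.
\]
So $\langle(\nabla_AR)(U,V)Z,B\rangle$ is alternating in $A,Z,B$, and it vanishes by the second Bianchi identity. By homogeneity $\nabla R=0$, and $X$ is symmetric.
\end{proof}

\section{Asymptotics}\label{s3}
Let $c_\alpha=\frac14m_\alpha(m_\alpha+2m_{2\alpha}-2)|\alpha|^2$. Both time regimes rest on the identity
\begin{equation}\label{conj}
\delta^{1/2}(L+|\rho|^2)\delta^{-1/2}=\Delta_\fa-\sum_{\Sigma^+}c_\alpha\sinh^{-2}\alpha,
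\end{equation}
see \cite[Theorem 2.1.1]{HS}. For a proper subset $F$ of the simple roots we write $\mu_F(H)=\min_{\alpha_i\notin F}\re\alpha_i(H)$.

\subsection{Bounded times}
Define $v$ by $h_t=(4\pi t)^{-n/2}\e^{-|\rho|^2t-r^2/4t}J^{-1/2}v$. The next result contains \eqref{assmall}. Its proof uses a version of the formula of Elworthy and Truman \cite{ET}.

\begin{proposition}\label{small}
Fix $T>0$ and $a,j\in\N$. For $t\le T$ and $H\in\fa$,
\[
|(t\partial_t)^aD^j\log v|\lesssim t,\qquad |v-1|\lesssim\frac t{1+\mu(H)}.
\]
\end{proposition}
\begin{proof}
Let $V=\sum_{\Sigma^+}c_\alpha(\sinh^{-2}\alpha-\alpha^{-2})$, regarded as a radial function on $T_oX$. It satisfies $|V|\lesssim(1+\mu)^{-2}$, and all its derivatives are bounded by Lemma \ref{lift}. Compare \eqref{conj} with its scaling limit, in which $\sinh\alpha$ becomes $\alpha$. This shows that the unitary map $f\mapsto J^{1/2}f\circ\exp_o$ intertwines $\Delta+|\rho|^2$ and $\Delta_{T_oX}-V$ on radial test functions. These are cores in the radial $L^2$ spaces, so the semigroups are intertwined too. Apply them to a radial approximate identity. The Feynman--Kac formula gives
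\begin{equation}\label{FK}
v(t,H)=\mathbb E\exp\Big(-t\int_0^1V(sH+\sqrt{2t}\,B_s)\,ds\Big),
\end{equation}
where $B$ is a standard Brownian bridge in $T_oX$. The exponent is $O(t)$, and its image under $(t\partial_t)^aD^j$ is $O(t(1+\|B\|_\infty)^a)$. This proves the first estimate. The second follows from $|V(sH+\sqrt{2t}B_s)|\lesssim(1+|B_s|)^2(1+s\mu(H))^{-2}$, which holds because $\mu$ is Lipschitz on $T_oX$.
\end{proof}

\begin{remark}\label{walls}
Let $X_F\subset X=G/K$ be the boundary symmetric space whose roots are those in the span of $F$. Let $v_F,V_F$ be its functions $v,V$, and let $Y_F$ be the projection of $Y\in T_oX$ onto $T_oX_F$. Then, uniformly for $t\le T$,
\[
v(t,H)\sim v_F(t,H_F)\qquad\text{as }\mu_F(H)\to\infty,\ H\in\overline{\fa^+}.
\]
Indeed, fix $s>0$, let $Y$ be bounded, and let $Y'$ be its projection onto $\fa+T_oX_F$. There is $Z\in\mathfrak k$ with $[Z,sH]=Y'-Y$ and $|Z|\lesssim|Y|/(s\mu_F(H))$. Hence $\e^{\operatorname{ad}Z}(sH+Y)=sH+Y'+o(1)$. The roots outside the span of $F$ contribute $o(1)$ to $V(sH+Y')$. Therefore $V(sH+Y)-V_F(sH_F+Y_F)\to0$, and dominated convergence applies in \eqref{FK}.
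\end{remark}

\subsection{Large times}
As in \cite{AJ}, we shift the contour in the Harish-Chandra expansion and integrate by parts. We do this for complex $H$ and allow a polynomial loss at the walls, which is then removed by the classical device of averaging a subharmonic function.

For $H\in\fa^+$ and regular $\lambda\in\fa$, the expansion reads
\[
\varphi_\lambda(H)=\delta(H)^{-\frac12}\sum_{w\in W}\mathbf c(w\lambda)\e^{i\langle w\lambda,H\rangle}\gamma(-iw\lambda,H),\qquad \gamma(\zeta,H)=\sum_q\gamma_q(\zeta)\e^{-\langle q,H\rangle}.
\]
Here $q=2\sum n_i\alpha_i$ with $n_i\in\N$, $\gamma_0=1$, and by \eqref{conj}
\begin{equation}\label{rec}
\langle q,q+2\zeta\rangle\gamma_q=4\sum_{\Sigma^+}c_\alpha\sum_{j\ge1}j\,\gamma_{q-2j\alpha}.
\end{equation}
Let $\Tu_\eta=\{\zeta:\re\alpha_i(\zeta)>-\eta\text{ for all }i\}$. Fix $\eta>0$ so small that on $\Tu_{3\eta}$ one has $\re\langle q,q+2\zeta\rangle\ge|q|^2/2$ for all $q$, and $\re\alpha(\zeta)\ge-|\alpha|^2/4$ for all $\alpha\in\Sigma^+$. For $\re z\ge-1/4$, the function $\beta_\alpha$ is holomorphic without zeros, and by Stirling's formula
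\begin{equation}\label{stir}
|(\log\beta_\alpha)^{(j)}(z)|\lesssim(1+|z|)^{-j},\qquad j\ge1.
\end{equation}

Let $G_N$ be the supremum of $|\gamma_q(\zeta)|$ over $\zeta\in\Tu_{3\eta}$ and $\sum n_i=N$. By \eqref{rec}, $G_N\le CN^{-1}\sum_{i<N}G_i$, so $G_N$ grows at most polynomially; this is Gangolli's estimate \cite{Ga}. Let $\gamma_F$ be the part of the series with $q$ in the span of $F$. It depends only on the projection of $\zeta$ onto that span. For $\re H\in\fa^+$, the other terms satisfy $\re\langle q,H\rangle\ge\mu_F(H)+N\mu(H)$. Hence, for some $d$,
\begin{equation}\label{gam}
|\gamma|+\e^{\mu_F(H)}|\gamma-\gamma_F|\lesssim(1+1/\mu(H))^d,\qquad\zeta\in\Tu_{3\eta},\ \re H\in\fa^+.
\end{equation}
By Cauchy's inequalities, the derivatives in $\zeta$ obey the same bounds on $\Tu_{2\eta}$. Writing $\bpi(H-\partial_\zeta)=\prod_{\Sigma_0^+}(\alpha(H)-\partial_\alpha)$, we define
\[
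Q(\zeta,H)=\beta(\zeta)^{-1}\bpi(H-\partial_\zeta)[\beta\gamma],\qquad M=(1+1/\mu(H))^d\prod_{\Sigma_0^+}(1+|\alpha(H)|).
\]

\begin{lemma}\label{Q}
Let $\re H\in\fa^+$ and $\zeta\in\Tu_\eta$. Then $|Q|\lesssim M$, and $|D_\zeta^jQ|\lesssim M/(1+\mu(H))$ for $j\ge1$. Moreover,
\[
|Q(\zeta,H)-Q(0,H)|\lesssim M\sum_{i=1}^\ell\frac{\min(1,|\alpha_i(\zeta)|)}{1+\re\alpha_i(H)}.
\]
\end{lemma}
\begin{proof}
The first bound follows from \eqref{stir} and \eqref{gam}. Given $F$, factor $\bpi=\bpi_F\bpi^F$ and $\beta=\beta_F\beta^F$, where $\bpi_F$ and $\beta_F$ involve the roots in the span of $F$. The other positive roots satisfy $|\alpha(H)|\ge\mu_F(H)$. Expanding $\bpi^F(H-\partial_\zeta)$ and using \eqref{gam}, we obtain on $\Tu_{2\eta}$
\[
Q=Q_F+O\Big(\frac M{1+\mu_F(H)}\Big),\qquad Q_F=\bpi^F(H)\,\beta^{-1}\,\bpi_F(H-\partial_\zeta)[\beta^F\beta_F\gamma_F].
\]

We claim that $Q_F$ is constant in $\zeta$ on $F^\perp$. Let $W_F$ be the group generated by the reflections in $F$. Let $f_1,f_2$ be holomorphic near $0$ in the complex span of $F$, with $f_1$ invariant under $W_F$. Then
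\begin{equation}\label{skew}
\bpi_F(\partial)[f_1f_2](0)=f_1(0)\,\bpi_F(\partial)f_2(0).
\end{equation}
Indeed, both sides are unchanged when $f_2$ is replaced by its $W_F$-skew part. That part is divisible by $\bpi_F$, so its product with $f_1-f_1(0)$ vanishes to order greater than $\deg\bpi_F$. For $\zeta\in F^\perp$, take $f_1(\zeta')=\beta^F(\zeta+\zeta')$, which is invariant because $W_F$ permutes the roots occurring in $\beta^F$. Take $f_2(\zeta')=\e^{-\langle\zeta',H\rangle}\beta_F(\zeta')\gamma_F(\zeta',H)$. Then \eqref{skew} gives $Q_F=\bpi^F(H)\beta_F(0)^{-1}\bpi_F(-\partial)f_2(0)$, as claimed. Thus
\begin{equation}\label{QF}
|Q(\zeta,H)-Q(0,H)|\lesssim\frac M{1+\mu_F(H)},\qquad\zeta\in F^\perp\cap\Tu_{2\eta}.
\end{equation}

The case $F=\emptyset$ and Cauchy's inequalities give the second bound. For the third, number the simple roots so that $\re\alpha_i(H)$ is nondecreasing. Set the coordinates $\alpha_1(\zeta),\alpha_2(\zeta),\dots$ equal to zero one after the other. The $i$-th step takes place in $F^\perp$ with $F=\{\alpha_1,\dots,\alpha_{i-1}\}$, and $\mu_F(H)=\re\alpha_i(H)$. By \eqref{QF} and Cauchy's inequality in the $i$-th coordinate, it changes $Q$ by at most a constant times the $i$-th term of the asserted bound.
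\end{proof}

The following proposition contains \eqref{aslarge}.

\begin{proposition}\label{large}
There are $c_X,\epsilon>0$ with the following property. Let $t_0\ge1$ and $H_0\in\overline{\fa^+}$. For complex $t,H$ with $|t-t_0|\le t_0/2$ and $|H-H_0|\le\epsilon$,
\[
t^{\frac\nu2}\e^{|\rho|^2t+\frac{\langle H,H\rangle}{4t}}h_t(H)=c_X\beta\Big(\frac{H_0}{2t}\Big)\big[\varphi_0(H)+E(t,H)\big],\qquad |E|\lesssim\frac{\varphi_0(H_0)}{t_0+\mu(H_0)}.
\]
\end{proposition}
\begin{proof}
Call the left-hand side $A(t,H)$, and put $\mu_0=\mu(H_0)$. Suppose first that $|H-H_0|\le2\epsilon$ and $\re H\in\fa^+$. Since $\re(1/t)\ge2/(3t_0)$, the point $\zeta_0=H/2t$ satisfies
\begin{equation}\label{zeta0}
\re\alpha(\zeta_0)\ge\alpha(H_0)/(3t_0)-C\epsilon,\qquad\alpha\in\Sigma^+.
\end{equation}
So $\zeta_0\in\Tu_\eta$ if $\epsilon<\epsilon_0/2$ is small. By \eqref{inv}, the Harish-Chandra expansion and analytic continuation,
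\[
h_t(H)=c\,\e^{-|\rho|^2t}\delta(H)^{-\frac12}\int_{i\fa}\e^{t\langle\zeta,\zeta\rangle-\langle\zeta,H\rangle}\bpi(\zeta)\beta(\zeta)\gamma(\zeta,H)\,d\zeta .
\]
Move the contour to $\zeta=\zeta_0+i\lambda$, $\lambda\in\fa$. Since $\bpi$ is harmonic, Hecke's identity gives
\[
(2t)^{|\Sigma_0^+|}\bpi(\zeta)\e^{-t|\lambda|^2}=\bpi(H+2it\lambda)\e^{-t|\lambda|^2}=\bpi(H-i\partial_\lambda)\e^{-t|\lambda|^2}.
\]
After integrating by parts, we get
\[
A(t,H)=c'\delta(H)^{-\frac12}\Big(\frac t\pi\Big)^{\frac\ell2}\int_\fa\e^{-t|\lambda|^2}(\beta Q)(\zeta_0+i\lambda,H)\,d\lambda .
\]
By \eqref{stir}, \eqref{zeta0} and Lemma \ref{Q}, the second derivatives of $\beta Q$ on the contour are $O(\e^{C|\lambda|}|\beta(\zeta_0)|M/(1+\mu_0/t_0))$. Apply Taylor's formula at $\lambda=0$. The linear term integrates to zero, so
\[
A(t,H)=c'\delta(H)^{-\frac12}\beta(\zeta_0)\Big[Q(\zeta_0,H)+O\Big(\frac M{t_0+\mu_0}\Big)\Big].
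\]
Within the same error we may replace $\beta(\zeta_0)$ by $\beta(H_0/2t)$, by \eqref{stir} and \eqref{zeta0}. We may also replace $Q(\zeta_0,H)$ by $Q(0,H)$, by Lemma \ref{Q} and the inequality $\min(1,(1+s)/t_0)\le2(1+s)/(t_0+s)$ for $s\ge0$. Thus
\begin{equation}\label{AQ}
A(t,H)=c'\delta(H)^{-\frac12}\beta\Big(\frac{H_0}{2t}\Big)\Big[Q(0,H)+O\Big(\frac M{t_0+\mu_0}\Big)\Big].
\end{equation}

Fix $H=H_0\in\fa^+$ and let $t=t_0\to\infty$. Rescaling $\lambda$ in \eqref{inv} shows that $A(t,H)$ tends to a fixed positive multiple of $\varphi_0(H)$. Therefore $c'\delta^{-1/2}Q(0,\cdot)=c_X\varphi_0$ with $c_X>0$, and this identity extends analytically to complex $H$. Now \eqref{AQ} and \eqref{phi0} give
\begin{equation}\label{loss}
|E(t,H)|\lesssim\frac{\varphi_0(H_0)}{t_0+\mu_0}\Big(1+\frac1{\mu(H)}\Big)^{d+n}.
\end{equation}

The function $E(t,\cdot)$ is holomorphic and $W$-invariant on the tube $|\im H|<\epsilon_0$. If $w\in W$ and $\re wH\in\fa^+$, then $|wH-H_0|\le|H-H_0|$. Hence \eqref{loss} holds almost everywhere on the complex ball $|H-H_0|\le2\epsilon$. The mean of $\log(1+1/\mu)$ over a complex ball of radius $\epsilon$ is bounded independently of its centre. So the sub-mean value inequality for $\log|E(t,\cdot)|$ removes the last factor of \eqref{loss} when $|H-H_0|\le\epsilon$.
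\end{proof}

\begin{corollary}\label{amp}
Let $u=\log(h_t/g_t)$. For all $t>0$ and $x\in X$,
\[
|\partial_t^au|\lesssim\frac{t^{1-a}}{1+t}\quad(a\ge1),\qquad |\partial_t^a\nabla^bu|\lesssim\frac{t^{-a}}{1+t}\quad(a\ge0,\ b\ge1).
\]
\end{corollary}
\begin{proof}
By Lemma \ref{lift} and $W$-invariance, it suffices to prove this on $\overline{\fa^+}$ with $D$ in place of $\nabla$. Near $(t_0,H_0)$,
\[
u=\log c_X+\tfrac{n-\nu}2\log t+\log\beta(H_0/2t)+\log(1+E/\varphi_0).
\]
The first three terms do not depend on $H$, and their $a$-th time derivatives are $O(t^{-a})$ for $a\ge1$, by \eqref{stir}. Cauchy's inequalities and $|D^j\varphi_0|\lesssim\varphi_0$ give $\partial_t^aD^j(E/\varphi_0)=O(t_0^{-a-1})$ at $(t_0,H_0)$. This proves the claim for $t_0\ge T$, if $T$ is large. For $t\le T$, write $u=\log v-\log(J^{1/2}\varphi_0)+\mathrm{const}$ and apply Proposition \ref{small}; the derivatives of $\log J$ and $\log\varphi_0$ are bounded.
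\end{proof}

\section{Space and time derivatives}\label{s4}
Put
\[
\phi=\log h_t=-|\rho|^2t-\frac{r^2}{4t}-\frac n2\log t+\log\varphi_0+u.
\]
By Fa\`a di Bruno's formula,
\begin{equation}\label{faa}
\frac{\partial_t^m\nabla^kh_t}{h_t}=\sum\ \bigotimes_i\partial_t^{a_i}\nabla^{b_i}\phi .
\end{equation}
The sum runs over the partitions of the $m+k$ derivatives into blocks. The $i$-th block contains $a_i$ time derivatives and $b_i$ space derivatives, and the tensor slots are placed accordingly.

\subsection{Upper bounds}
Corollary \ref{amp} and Lemma \ref{lift} give
\begin{equation}\label{blocks}
\begin{aligned}
|\partial_t\phi|&\lesssim\Omega_1,&|\partial_t^a\phi|&\lesssim t^{-a}(1+r^2/t)&&(a\ge2),\\
|\partial_t^a\nabla\phi|&\lesssim t^{-a}(1+r/t),\quad&|\partial_t^a\nabla^b\phi|&\lesssim t^{-a}(1+(1+r)/t)&&(b\ge2).
\end{aligned}
\end{equation}
Note that $1/t\le\Omega_1\le\omega$, $r^2/t^3\le\omega^2$ and $1+(1+r)/t\le\sigma^2$. Hence $|\partial_t^a\nabla^b\phi|\lesssim\Omega_a\sigma^b$ whenever $a+b\ge1$. The same holds for $\log g_t$. Distinguishing whether or not $|\rho|t\le r\le4|\rho|t$, we also find
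\begin{equation}\label{tomega}
t\omega\gtrsim(1+t+r)^{1/2}.
\end{equation}

\begin{proof}[Proof of \eqref{asder} and of the upper bounds in Theorem \ref{main}]
Subtract from \eqref{faa} the same formula for $g_t$. Every remaining term has a factor $\partial_t^a\nabla^bu$. By Corollary \ref{amp} and \eqref{tomega}, this factor is at most a constant times
\[
\frac{\omega^a\sigma^b}{1+t}\Big(\frac1\omega+\frac1\sigma\Big)\lesssim\mathcal E\,\omega^a\sigma^b.
\]
This proves \eqref{asder}. Since $\Omega_a\Omega_{a'}\le\Omega_{a+a'}$, formula \eqref{faa} also gives
\begin{equation}\label{rough}
|\partial_t^m\nabla^kh_t|\lesssim\Omega_m\sigma^kh_t.
\end{equation}

This is the required bound unless $k$ is odd and $r\le\min(1,\sqrt t)$. On that ball $\Omega_1\asymp\omega\asymp\sigma^2\asymp1+1/t$, and $h_t\asymp h_t(o)$ by \eqref{blocks}. Each term of \eqref{faa} has a block with $b$ odd. By Lemma \ref{ricci} ii), this block vanishes at $o$ unless $X$ is not symmetric and $b\ge5$. In that case it is $O(t^{-a}\sigma^2)=O(\Omega_a\sigma^{b-3})$. So the upper bound holds at $o$. To conclude, integrate \eqref{rough}, with $k+1$ in place of $k$, along the geodesic from $o$ to $x$.
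\end{proof}

\subsection{Lower bounds}
Asymptotics give no lower bound on compact subsets of space-time. There we use Lemma \ref{ricci} and the following fact, which is well known when $\ell=1$.

\begin{lemma}\label{mono}
On $X\setminus\{o\}$ one has $\partial_rh_t<0$ and $\partial_r\varphi_0<0$.
\end{lemma}
\begin{proof}
Define $\varpi_j\in\fa$ by $\alpha_i(\varpi_j)=\delta_{ij}$. If $U$ is a radial solution of the heat equation, then on $\fa^+$
\begin{equation}\label{grad}
\partial_tDU=L\,DU+S\,DU,\qquad S(H)=-\sum_{\Sigma^+}m_\alpha\frac{\alpha\otimes\alpha}{\sinh^2\alpha(H)}.
\end{equation}
In the basis $(\alpha_i)$, the off-diagonal entries $\langle S\alpha_i,\varpi_j\rangle$ of $S$ are nonnegative. Indeed, for $i\ne j$ the reflection $s_i$ in $\alpha_i$ fixes $\varpi_j$, so it permutes the roots with $\alpha(\varpi_j)>0$. If such a root has $\langle\alpha,\alpha_i\rangle>0$, then $0<s_i\alpha<\alpha$ on $\fa^+$, and the pair $\{\alpha,s_i\alpha\}$ contributes
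\[
m_\alpha\,\alpha(\varpi_j)\langle\alpha,\alpha_i\rangle(\sinh^{-2}s_i\alpha-\sinh^{-2}\alpha)\ge0.
\]

Let $U_t=\e^{t\Delta}f$, where $f\in C_c^\infty(X)$ is a nonincreasing function of $r$. Its gradient is bounded on finite time intervals. Let $Y_s$ be the radial part of Brownian motion with generator $\Delta$, with $Y_0=H\in\fa^+$. It stays in $\fa^+$, because the singular set of $X$ is a finite union of submanifolds of codimension at least $2$. Solve $\dot\xi_s=S(Y_s)\xi_s$ with $\xi_0=\alpha_i$. Then $|\xi_s|\le|\alpha_i|$ since $S$ is negative semidefinite, and $\xi_s$ stays in the cone spanned by the simple roots by the sign property above. By \eqref{grad} and It\^o's formula, $\langle DU_{t-s}(Y_s),\xi_s\rangle$ is a bounded martingale. Hence
\[
\partial_{\alpha_i}U_t(H)=\mathbb E\langle Df(Y_t),\xi_t\rangle\le0.
\]
Letting $f$ tend to the Dirac mass at $o$, we get $\partial_{\alpha_i}h_t\le0$ on $\overline{\fa^+}$. The same follows for $\varphi_0=\lim_{t\to\infty}h_t/h_t(o)$.

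Now let $U$ be $h_t$ or $\e^{-|\rho|^2t}\varphi_0$, and put $w_j(t,x)=-\partial_{\varpi_j}U(t,x^+)$. The vector $\varpi_j$ is a combination, with strictly positive coefficients, of the simple roots in the irreducible component of $\alpha_j$. So $0\le-\partial_\alpha U\lesssim w_j$ whenever $\alpha(\varpi_j)>0$. On the open set $\{x:\alpha_j(x^+)>0\}$ the function $w_j$ is smooth, because there the stabilizer of $x^+$ in $W$ fixes $\varpi_j$. On this set, by \eqref{grad},
\[
(\partial_t-\Delta)w_j=\sum_{\alpha(\varpi_j)>0}\frac{m_\alpha\,\alpha(\varpi_j)}{\sinh^2\alpha}\,\partial_\alpha U\ge-\frac C{\sinh^2\alpha_j}\,w_j .
\]
If $w_j$ vanished at a point $x$ of this set, the strong maximum principle would make $U$ constant along $x^++s\varpi_j$, $s\ge0$. But $U$ is positive and vanishes at infinity. Therefore $-r\partial_rU=\sum_j\alpha_j(x^+)w_j>0$ for $x\ne o$.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem \ref{main}(1)]
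Let $k\ge1$. We first show that, as quadratic forms,
\begin{equation}\label{hess}
-\nabla^2(-\Delta)^jh_t(o)\gtrsim(1+1/t)^{j+1}h_t(o)\,\mathrm{Id},\qquad j\ge0.
\end{equation}
On an irreducible factor $X'$ of $X$, the form $-\nabla^2\varphi_\lambda(o)$ is the scalar $\Lambda/\dim X'$. Here $\Lambda=|\lambda'|^2+|\rho'|^2\le|\lambda|^2+|\rho|^2$, and $\lambda',\rho'$ are the components along that factor. Let $P_t$ be the probability measure proportional to $\e^{-t|\lambda|^2}|\mathbf c(\lambda)|^{-2}d\lambda$. By \eqref{inv}, it suffices to prove $\int\Lambda^{j+1}dP_t\gtrsim(1+1/t)^{j+1}$. Jensen's inequality reduces this to $j=0$. That case follows from $\Lambda\ge|\rho'|^2$ and from $\nabla^2h_t(o)/h_t(o)=\nabla^2\phi(o)=-\mathrm{Id}/2t+O(1)$.

\emph{Near the origin.} Let $r\le c\min(1,\sqrt t)$ with $c$ small. By \eqref{hess}, \eqref{rough} and Taylor's formula,
\[
|\partial_r^2\Delta^jh_t|\gtrsim\sigma^{2j+2}h_t,\qquad|\partial_r\Delta^jh_t|\gtrsim r\sigma^{2j+2}h_t.
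\]
The left-hand sides are contractions of $\nabla^{2j+2}h_t$ and $\nabla^{2j+1}h_t$. Hence $|\nabla^kh_t|\gtrsim\Psi_kh_t$. If $X$ is not symmetric and $k=2j+5$, then Lemma \ref{ricci} iii) and \eqref{hess} also give
\[
\sigma^{k-3}h_t\lesssim|\nabla^5\Delta^jh_t(o)|\lesssim|\nabla^kh_t(o)|\lesssim|\nabla^kh_t(x)|+r\sigma^{k+1}h_t\lesssim|\nabla^kh_t(x)|.
\]

\emph{Away from the origin.} Let $r\ge c\min(1,\sqrt t)$. Suppose that $|\nabla^kh_t|/(\sigma^kh_t)\to0$ along a sequence of points $(t,x)$. After passing to a subsequence, one of three cases occurs.

(a) \emph{$\sigma$ is bounded.} Then $1\lesssim r\lesssim t$, and $|\nabla^kh_t|/h_t\gtrsim-\partial_r\phi$ by Lemma \ref{ricci} i). If $t$ stays bounded, then $-\partial_r\phi\gtrsim1$ by Lemma \ref{mono} and compactness. If $t\to\infty$, then $-\partial_r\phi\ge-\partial_r\log\varphi_0-C/t\gtrsim1$, by Corollary \ref{amp}, Lemma \ref{mono} and \eqref{phi0}.

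(b) \emph{$t\to0$ and $r/\sqrt t\to y\in(0,\infty)$.} In an orthonormal frame with $e_1=\partial_r$, we have $\sqrt t\,\nabla\phi\to-ye_1/2$, $t\nabla^2\phi\to-\mathrm{Id}/2$, and $t^{b/2}\nabla^b\phi\to0$ for $b\ge3$. By \eqref{faa}, $t^{k/2}\nabla^kh_t/h_t$ tends to $(D^kp/p)(ye_1)$, where $p(Y)=\e^{-|Y|^2/4}$ on $\R^n$. This tensor is not zero: at $ye_1$ one has $\partial_2^kp\ne0$ if $k$ is even, and $\partial_1\partial_2^{k-1}p\ne0$ if $k$ is odd.

(c) \emph{$r/t\to\infty$ and $r^2/t\to\infty$.} Then $|\nabla\phi|\sim\sigma/2$, while $\nabla^b\phi=o(\sigma^2)$ for $b\ge2$. So $|\nabla^kh_t|/h_t\sim(\sigma/2)^k$.

Each case gives a contradiction.
\end{proof}

\subsection{Optimality}
\begin{proof}[Proof of the lower bound in Theorem \ref{main}(2)]
Let $m\ge1$, fix $(t,x)$, and put $N(s)=\nabla^kh_s(x)$. By (1), $|N(s)|\lesssim|N(t)|\,h_s(x)/h_t(x)$ for $s\ge t/2$. We claim that for each $\varepsilon>0$ there is $\tau$ with
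\[
|\tau|\le C_\varepsilon/\omega,\qquad t+m\tau\ge t/2,\qquad h_{t+j\tau}(x)\le\varepsilon h_t(x)\quad(1\le j\le m).
\]
For small $\varepsilon$, the difference $\sum_{j=0}^m(-1)^j\binom mjN(t+j\tau)$ then has norm at least $|N(t)|/2$. Its norm is also at most $|\tau|^m\sup|N^{(m)}|$, the supremum being taken between $t$ and $t+m\tau$. With (1), this proves the statement.

To prove the claim, let $A\ge1$ be large and $p=r^2/4t^2-|\rho|^2$. If $t\omega\ge2mA$, take $\tau=\pm A/\omega$ with $p\tau\le0$. Then $s=t+j\tau\in[t/2,3t/2]$, and Corollary \ref{amp} gives
\[
\log\frac{h_s(x)}{h_t(x)}=p(s-t)-\frac{r^2(s-t)^2}{4t^2s}+O(1)\le-A\frac{|p|}\omega-\frac{A^2}6\frac{r^2}{t^3\omega^2}+O(1).
\]
Since $|p|+r/t^{3/2}\ge\omega/2$, this is below $\log\varepsilon$ for a suitable $A$, which we now fix.

If $t\omega<2mA$, then $r$ and $r^2/t$ are bounded, by \eqref{tomega} and the definition of $\omega$. So $h_t(x)\asymp h_t(o)$. The trace of \eqref{hess} gives $-\partial_s\log h_s(o)\ge c/s$. Hence $h_s(x)\le h_s(o)\le(t/s)^ch_t(o)$ for $s\ge t$, and a large multiple of $t$ serves as $\tau$.
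\end{proof}

\section{Zeros of the time derivatives}\label{s5}
We count the zeros for small and large times by perturbation. In rank one, Sturm's theory then handles the times in between.

\begin{proof}[Proof of Theorem \ref{zeros}]
Fix a ray and let $\epsilon=\min(t,1/t)^{1/2}$. For $t\le1$ define
\[
\kappa=\frac1t,\qquad z=\frac{r^2}{4t},\qquad p_a(z)=(-1)^{a-1}(a-1)!\Big(az-\frac n2\Big),
\]
and for $t>1$ define
\[
\kappa=\frac{2|\rho|}{\sqrt t},\qquad z=\frac1\kappa\Big(\frac{r^2}{4t^2}-|\rho|^2\Big),\qquad p_1=z,\quad p_2=-\frac12,\quad p_a=0\ \ (a\ge3).
\]
For fixed $t$ we use $z$ as a coordinate on the ray, and write $\kappa^{-a}\partial_t^a\phi=p_a(z)+e_a(z)$. By direct computation, $e_a-\kappa^{-a}\partial_t^au$ is an affine function of $z$ with coefficients $O(\epsilon)$, and is constant if $a=1$. So Corollary \ref{amp} gives $|e_1|\lesssim\epsilon$ and $|e_a|\lesssim\epsilon(1+|z|)$. Let $\epsilon$ be small, and let $z$ range in a compact subset of $(0,\infty)$ in the first case, or of $\R$ in the second. Then $dr/dz=O(\sqrt t)$, and the same corollary gives $|e_a'|\lesssim\epsilon$.

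By \eqref{faa}, it follows that
\[
\kappa^{-m}\,\partial_t^mh_t/h_t=P(z)+e(z),\qquad|e(z)|\lesssim\epsilon(1+|z|)^{m-1}.
\]
Here $P(z)$ is the $m$-th derivative at $s=0$ of $(1+s)^{-n/2}\e^{zs/(1+s)}$ in the first case, and of $\e^{zs-s^2/4}$ in the second. Thus $P=(-1)^mm!\,L_m^{(n/2-1)}$ or $P=2^{-m}H_m$. It is monic with $m$ simple real zeros, which are positive in the first case, and $|e'|\lesssim\epsilon$ near them.

For small $\epsilon$, that is for $t\notin[1/T,T]$, the function $P+e$ therefore has exactly $m$ zeros $z_j$. They are simple and lie within $O(\epsilon)$ of those of $P$, which gives the asymptotics of $r_j(t)$. The difference $P+e-\prod(z-z_j)$ is $O(\epsilon(1+|z|)^{m-1})$. It vanishes at each $z_j$ and has derivative $O(\epsilon)$ nearby. Hence
\[
\theta=\frac{P(z)+e(z)}{\prod_j(z-z_j)}=1+O\Big(\frac\epsilon{1+|z|}\Big).
\]
The error is $O(\mathcal E)$, because $\epsilon\asymp\mathcal E$ if $r\le4|\rho|(t+1/t)$, and $|z|\gtrsim\sqrt r$ otherwise. Since $\kappa(z-z_j)=(r^2-r_j^2)/4t^2$, the theorem is proved for $t\notin[1/T,T]$.

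Now let $\ell=1$ and $t\in I=[1/(2T),2T]$. By \eqref{inv}, $(-1)^m\partial_t^mh_t(o)>0$. By \eqref{faa} and Corollary \ref{amp}, uniformly on $I$,
\begin{equation}\label{far}
\partial_t^mh_t/h_t=(r^2/4t^2)^m\big(1+O(r^{-2})\big),\qquad r\ge1.
\]
So for $t\in I$ all zeros lie in the interior of a fixed interval $[r',r'']\subset(0,\infty)$. On $I\times[r',r'']$, the function $\partial_t^mh_t$ solves the one-dimensional parabolic equation $\partial_tU=LU$, whose coefficients are smooth, and it does not vanish on the lateral sides. For such a solution, Angenent's theorem \cite{Ang} states that the number of zeros is finite after the initial time, is nonincreasing in $t$, and drops strictly across any time at which a multiple zero occurs.

This number equals $m$ near both ends of $I$. Hence there are exactly $m$ zeros for every $t\in I$, all simple, and they depend smoothly on $t$. Thus $\theta$ is continuous and never zero on $I\times[0,\infty)$, and $\theta=1+O(r^{-2})$ by \eqref{far}. The theorem follows.
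\end{proof}

\section{Maximal operators}\label{s6}
The gain in Theorem \ref{main}(2) strengthens \cite[Theorem 6.1]{BS}, where the weight for $m\ge2$ is $\min(1,t)^m$.

\begin{corollary}
Let $X$ be a Damek--Ricci space and $m\ge1$. Then the operator
\[
f\mapsto\sup_{t>0}\ \min(t^m,t^{(m+1)/2})\,|\partial_t^m\e^{t\Delta}f|
\]
is of weak type $(1,1)$.
\end{corollary}
\begin{proof}
The supremum over $t\le1$ is covered by \cite[Theorem 6.1]{BS}. For $t\ge1$, put $y=(r-2\rho t)/\sqrt t$. Then $\omega\lesssim t^{-1/2}(1+|y|)^2$, and \eqref{aslarge} gives $h_t\lesssim t^{-1/2}(1+|y|)^C\e^{-y^2/4}\e^{-2\rho r}$. Hence $t^{(m+1)/2}|\partial_t^mh_t|\lesssim\e^{-2\rho r}$. Convolution with this kernel is of weak type $(1,1)$ by \cite[Theorem 3.14]{ADY}.
\end{proof}

\end{document}
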